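\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gap}{\mathcal G}
\DeclareMathOperator{\dist}{dist}

\title{Mixed potentials and a five-point discretization\\ of the planar quadratic Monge--Kantorovich problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that quadratic optimal transport in the plane can be solved by a monotone finite difference scheme on the five-point stencil. The unknown is a partial Legendre transform of the Brenier potential. For any two bounded densities, it minimizes a local, convex and unconstrained energy on a fixed square. The supports may be non convex or disconnected, and the map may be discontinuous. The scheme always has a solution, and its $L^1$ error is at most $\frac52\Lambda h$, where $\Lambda$ bounds the densities. It is second order accurate for positive Lipschitz densities, and it is solved by an iteration whose rate does not depend on the mesh. Finite elements of degree $d$ for the same energy are first order accurate for all data and reach order $d$ for smooth solutions.
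\end{abstract}

\section{Introduction}

Let $f$ and $g$ be probability densities on $\R^2$ which vanish outside the square $Q=[0,1]^2$ and are bounded by a constant $\Lambda$ (so $\Lambda\ge1$). Set $\mu=f\,dx$ and $\nu=g\,dy$. We want to compute the map $T=(T_1,T_2)$ which solves the quadratic Monge--Kantorovich problem
\begin{equation}\label{eq:MK}
W_2^2(\mu,\nu)=\min_{T_\#\mu=\nu}\int |x-T(x)|^2\,d\mu(x).
\end{equation}
Unless stated otherwise, nothing more is assumed on the densities or on their supports. We refer to \cite{Villani} for the general theory.

\paragraph{Numerical approaches to optimal transport.}
On a grid of $n\times n$ points, the Kantorovich linear program has $n^4$ unknowns. Auricchio, Bassetti, Gualandi and Veneroni \cite{ABGV} reduce this number to $O(n^3)$ by moving the mass first horizontally and then vertically; see \cite{JP} for the resulting complexity. The dynamic formulation \cite{BB} is local and convex, but it adds a time variable. The semi-discrete method \cite{KMT} and the back-and-forth method \cite{JL} stay in two variables, and they evaluate a non local operator, the Legendre transform, at each step.

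\paragraph{Finite differences for the Monge--Amp\`ere equation.}
A local problem in two variables is obtained by writing $T=\nabla u$. If $Y$ is the support of $\nu$, then formally
\begin{equation}\label{eq:MA}
g(\nabla u)\det D^2u=f,\qquad \nabla u\in Y,\qquad u\text{ convex}.
\end{equation}
A scheme for \eqref{eq:MA} has to enforce both the convexity and the constraint on the gradient. If it is to be monotone, it also needs a wide stencil, since no fixed stencil discretizes all linear elliptic operators monotonically \cite{MW}.

Benamou, Froese and Oberman \cite{BFO} found a monotone form of the gradient constraint. Benamou and Duval \cite{BD} combined the adaptive stencils of \cite{BCM} with a minimal convex extension of $u$. They proved convergence whenever the discrete system has a solution, and they left open its solvability and the convergence of their Newton solver. Solvable and convergent schemes were later given by Hamfeldt \cite{Hamfeldt} and by Bonnet and Mirebeau \cite{BM}. All these methods use wide stencils and require a convex target, which excludes discontinuous maps.

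\paragraph{A local formulation.}
We remove these restrictions by changing the unknown. In \emph{Section~\ref{sec:mixed}} we describe the transport in the mixed variables $(y_1,x_2)$, where $y=T(x)$. We prove that \eqref{eq:MK} is equivalent to the unconstrained minimization of a convex first order integral on $Q$ (Theorem~\ref{thm:var}). Let $h=1/n$, let $F_j$ be the distribution function of $f$ along the $j$-th row of the grid, and let $G_i$ be that of $g$ along the $i$-th column. The scheme of \emph{Section~\ref{sec:scheme}} is
\begin{equation}\label{eq:intro}
F_j\Big(\frac{U_{i+1,j}-U_{i,j}}h\Big)-F_j\Big(\frac{U_{i,j}-U_{i-1,j}}h\Big)
=G_i\Big(\frac{U_{i,j}-U_{i,j+1}}h\Big)-G_i\Big(\frac{U_{i,j-1}-U_{i,j}}h\Big).
\end{equation}
It is monotone, it always has a solution, and it needs no treatment of the boundaries of the supports.

The change of variables itself is classical. The partial Legendre transform is a standard tool for the planar Monge--Amp\`ere equation \cite{Schulz}, and Rakshit and Sen \cite{RS} recently used mixed coordinates to construct explicit optimal maps. The closest earlier work is that of Shen and Zheng \cite{SZ}, see also \cite{XY}. For regular positive densities, they derive a quasilinear Dirichlet problem for the joint distribution function of one source coordinate and one target coordinate. Their unknown is a stream function for our equation, and the underlying measure is the intermediate measure of \cite{ABGV}. To our knowledge, the unconstrained principle for arbitrary supports, the scheme \eqref{eq:intro} and its analysis are new.

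\paragraph{Convergence of the discretizations.}
The convergence theorems of \cite{BD,Hamfeldt,BM} carry no rate. For the semi-discrete method and the linear program, rates $h^{1/2}$ in $L^2$ were proved under regularity assumptions in \cite{Berman,LN}. For a general target and a uniform source on a convex set, stability theory gives $h^{1/6}$ \cite{DM}, recently improved to $h^{1/3}$ \cite{OAI}. In \emph{Section~\ref{sec:conv}} we prove that two systems of the form \eqref{eq:intro}, one for each component, give a map $T^h$ with
\begin{equation}\label{eq:main}
\|T^h-T\|_{L^1(\mu)}\le\tfrac52\,\Lambda h .
\end{equation}
This is optimal for rough densities, and it implies the rate $h^{1/2}$ in $L^2(\mu)$. The order rises to $2$ for Lipschitz densities which are positive on $Q$. In \emph{Section~\ref{sec:fem}} we prove a C\'ea lemma, which yields methods of any order that still converge for all data. As in \cite{Gigli,LN,HR}, the error on the map is controlled by a duality gap.

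\paragraph{Solvers.}
The discrete energy has a Lipschitz gradient in the discrete $H^1$ norm, with constant $\Lambda$ on every grid. After $t$ steps of an explicit iteration, each of which is one Poisson solve, the error on each component is at most $\Lambda(\frac54h+\frac2{t+1})$. If the densities are bounded below on $Q$, then the gradient method and a damped Newton method converge geometrically from any initial point, at rates independent of $h$ (Theorem~\ref{thm:solver}).

\section{The Monge--Amp\`ere problem}

\subsection{Background on optimal transport}

A \emph{plan} between two probability measures on $Q$ is a measure on $Q\times Q$ which has them as marginals. It is \emph{optimal} if it minimizes the integral of $|x-y|^2$.

\begin{theorem}[Kantorovich duality and Brenier's theorem, {\cite[Ch.~2]{Villani}}]\label{thm:duality}
Let $\alpha,\beta$ be probability measures on $Q$. Optimal plans exist, and there are convex functions $u,v$ on $Q$ with
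\begin{equation}\label{eq:conj}
u(x)=\max_{y\in Q}\big(x\cdot y-v(y)\big),\qquad v(y)=\max_{x\in Q}\big(x\cdot y-u(x)\big),
\end{equation}
such that every optimal plan is concentrated on $\{u(x)+v(y)=x\cdot y\}$. If $\alpha$ is absolutely continuous, the optimal plan is unique and equals $(\mathrm{id},\nabla u)_\#\alpha$. Moreover, $\nabla u$ is then the only gradient of a convex function which sends $\alpha$ to $\beta$.
\end{theorem}

The first formula in \eqref{eq:conj} is the minimal convex extension of \cite{BD}, with the square in place of the target. It shows that the partial derivatives of $u$ lie in $[0,1]$, and the same holds for $v$. From now on $\gamma=(\mathrm{id},T)_\#\mu$ is the optimal plan between $\mu$ and $\nu$.

\subsection{Regularity}

Regularity is needed only for the rates above first order. We say that $w$ is a \emph{regular potential} if $w\in C^2(\R^2)$, $D^2w\ge\kappa\,\mathrm{Id}$ for some $\kappa>0$, and $T=\nabla w$ holds $\mu$-almost everywhere. The next statement is deduced from known results in Appendix~\ref{app:reg}.

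\begin{proposition}\label{prop:reg}
\begin{enumerate}[(i)]
\item If $f$ and $g$ are Lipschitz and positive on $Q$, there is a regular potential $w\in H^3_{\rm loc}(\R^2)$. It satisfies $\partial_iw(x)=x_i$ whenever $x_i\in\{0,1\}$.
\item Let $f$ and $g$ be smooth and positive on the closures of two smooth uniformly convex domains, and zero elsewhere. Then for each $d\ge1$ there is a regular potential in $C^{d+1}(\R^2)$.
\end{enumerate}
\end{proposition}

\section{Mixed potentials in $\R^2$}\label{sec:mixed}

\subsection{Definition}

We write $(p,q)$ for a point of the square of mixed variables. Here $p$ is a first target coordinate and $q$ is a second source coordinate. Subscripts $p$ and $q$ denote partial derivatives.

\begin{definition}
A Lipschitz function $\psi$ on $Q$, convex in $p$ and concave in $q$, is a \emph{mixed potential} of a plan if, for almost every $(x,y)$ with respect to that plan and for all $p,q\in[0,1]$,
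\begin{equation}\label{eq:mixed}
\psi(p,x_2)\ge\psi(y_1,x_2)+x_1(p-y_1),\qquad \psi(y_1,q)\le\psi(y_1,x_2)-y_2(q-x_2).
\end{equation}
\end{definition}

Thus $\psi_p=x_1$ and $-\psi_q=y_2$ at the point $(y_1,x_2)$, in the sense of subdifferentials.

\begin{proposition}\label{prop:mixed}
\begin{enumerate}[(i)]
\item In the setting of Theorem~\ref{thm:duality}, the function
\[
\psi(p,q)=\max_{s\in[0,1]}\big(ps-u(s,q)\big)
\]
is a mixed potential of every optimal plan. It satisfies $\psi_p,-\psi_q\in[0,1]$ and
\begin{equation}\label{eq:fenchel}
ps-\psi(p,q)\le u(s,q),\qquad qs+\psi(p,q)\le v(p,s)\qquad(p,q,s\in[0,1]).
\end{equation}
\item If $w$ is a regular potential, then $\psi(p,q)=\max_{s\in\R}(ps-w(s,q))$ is a mixed potential of $\gamma$. It belongs to $C^2(Q)$, and $\psi_{pp}>0>\psi_{qq}$. If $w$ is of class $C^{d+1}$ or $H^3_{\rm loc}$, then $\psi$ belongs to $C^{d+1}(Q)$ or $H^3(Q)$ respectively.
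\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) write $w$ for $u$. In both cases $\psi$ is a maximum of affine functions of $p$, so it is convex in $p$. It is a partial maximum of a concave function of $(s,q)$, so it is concave in $q$. For almost every $(x,y)$ in the plan,
\[
w(s,q)\ge w(x)+y_1(s-x_1)+y_2(q-x_2)\quad\text{for all admissible }(s,q).
\]
Hence $\psi(y_1,q)\le y_1x_1-w(x)-y_2(q-x_2)$. Also $\psi(p,x_2)\ge px_1-w(x)$ by definition. Taking $q=x_2$ and $p=y_1$ gives $\psi(y_1,x_2)=y_1x_1-w(x)$, and these two inequalities become \eqref{eq:mixed}.

In case (i), the bounds on the slopes follow from $s\in[0,1]$ and $\partial_2u\in[0,1]$. The inequalities \eqref{eq:fenchel} follow from the definitions of $\psi$ and $v$.

In case (ii), the maximizer $s(p,q)$ solves $\partial_1w(s,q)=p$. By the implicit function theorem, $(p,q)\mapsto(s,q)$ is a $C^1$ diffeomorphism, of class $C^d$ if $w\in C^{d+1}$. We have $\psi_p=s$ and $\psi_q=-\partial_2w(s,q)$. Therefore
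\[
\psi_{pp}=\frac1{\partial_{11}w},\qquad \psi_{pq}=-\frac{\partial_{12}w}{\partial_{11}w},\qquad \psi_{qq}=-\frac{\det D^2w}{\partial_{11}w},
\]
with the right-hand sides evaluated at $(s,q)$. The remaining claims follow.
\end{proof}

\subsection{The variational principle}

Define the convex integrands
\[
A(a,q)=\int(a-s)_+f(s,q)\,ds,\qquad B(p,b)=\int(b-s)_+g(p,s)\,ds .
\]
For a Lipschitz function $\phi$ on $Q$, set
\begin{equation}\label{eq:E}
E(\phi)=\int_Q\big[A(\phi_p,q)+B(p,-\phi_q)\big]\,dp\,dq-\int\phi(1,x_2)\,d\mu(x)+\int\phi(y_1,1)\,d\nu(y)
\end{equation}
and
\begin{equation}\label{eq:Tphi}
T_1^\phi(x)=\big|\{p\in[0,1]:\phi_p(p,x_2)<x_1\}\big| .
\end{equation}
When $\phi$ is convex in $p$, formula \eqref{eq:Tphi} simply inverts the map $p\mapsto\phi_p(p,x_2)$.

\begin{theorem}\label{thm:var}
Every mixed potential $\psi$ of $\gamma$ minimizes $E$ among all Lipschitz functions on $Q$, and
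\begin{equation}\label{eq:value}
W_2^2(\mu,\nu)=\int(|x|^2-2x_1)\,d\mu+\int(|y|^2-2y_2)\,d\nu-2\min E .
\end{equation}
For every Lipschitz function $\phi$,
\begin{equation}\label{eq:twosided}
\frac1{2\Lambda}\,\|T_1^\phi-T_1\|_{L^1(\mu)}^2\ \le\ E(\phi)-\min E\ \le\ \frac\Lambda2\,\|\nabla(\phi-\psi)\|_{L^2(Q)}^2 .
\end{equation}
In particular $T_1^\phi=T_1$ for every minimizer $\phi$.
\end{theorem}

We use two elementary facts, here and later. First, for $a,s\in\R$ and $\theta\in\{0,1\}$, let
\[
\rho(a,s,\theta)=(a-s)_+-(a-s)\theta .
\]
This equals $|a-s|$ if $\theta\ne\one_{s<a}$, and $0$ otherwise. Second, if $0\le\varphi\le K$ on $\R$ and $\int\varphi=\omega$, then
\begin{equation}\label{eq:bathtub}
\int|s-a|\,\varphi(s)\,ds\ge\frac{\omega^2}{4K}.
\end{equation}
The bound improves to $\omega^2/(2K)$ if $\varphi$ vanishes on one side of $a$. In both cases the integral is smallest when the mass is packed as close to $a$ as possible.

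\begin{proof}[Proof of Theorem~\ref{thm:var}]
Consider the nonnegative quantity
\begin{equation}\label{eq:gap}
\Gap(\phi)=\int\!\Big[\int_0^1\rho\big(\phi_p(p,x_2),x_1,\one_{y_1<p}\big)\,dp+\int_0^1\rho\big({-\phi_q}(y_1,q),y_2,\one_{x_2<q}\big)\,dq\Big]\,d\gamma(x,y).
\end{equation}
The positive parts in $\rho$ integrate to the first term of \eqref{eq:E}. For the other parts,
\begin{align*}
\int_{y_1}^1\big(\phi_p(p,x_2)-x_1\big)\,dp&=\phi(1,x_2)-\phi(y_1,x_2)-x_1(1-y_1),\\
\int_{x_2}^1\big({-\phi_q}(y_1,q)-y_2\big)\,dq&=\phi(y_1,x_2)-\phi(y_1,1)-y_2(1-x_2).
\end{align*}
The term $\phi(y_1,x_2)$ cancels in the sum. Hence
\[
\Gap(\phi)=E(\phi)+\int(x_1+y_2-x\cdot y)\,d\gamma .
\]
By \eqref{eq:mixed} and convexity, $\psi_p(p,x_2)\ge x_1$ for $p>y_1$, and $\psi_p(p,x_2)\le x_1$ for $p<y_1$. The analogous inequalities hold for $-\psi_q$. Therefore $\Gap(\psi)=0$. This proves that $\psi$ is a minimizer, that $\Gap=E-\min E$, and that \eqref{eq:value} holds.

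Since $\mu$ does not charge graphs, the same inequalities give
\begin{equation}\label{eq:indic}
\one_{y_1<p}=\one_{x_1<\psi_p(p,x_2)}\qquad\text{for $dp\otimes\gamma$-almost every }(p,x,y).
\end{equation}
Let $J(p,q)$ be the interval between $\phi_p(p,q)$ and $\psi_p(p,q)$. By \eqref{eq:indic}, the first half of $\Gap(\phi)$ equals
\[
\int_Q\int_{J(p,q)}|\phi_p(p,q)-s|\,f(s,q)\,ds\,dp\,dq .
\]
This is at most $\frac\Lambda2\|\phi_p-\psi_p\|_{L^2}^2$. The second half is at most $\frac\Lambda2\|\phi_q-\psi_q\|^2_{L^2}$ for the same reason, which gives the upper bound in \eqref{eq:twosided}.

Set $\omega(p,q)=\int_{J(p,q)}f(s,q)\,ds$. The one-sided form of \eqref{eq:bathtub} gives $\Gap(\phi)\ge\|\omega\|^2_{L^2(Q)}/(2\Lambda)$. Integrating \eqref{eq:indic} in $p$ shows that $T_1=T_1^\psi$ holds $\mu$-almost everywhere. Consequently
\[
\|T_1^\phi-T_1\|_{L^1(\mu)}\le\int\!\!\int_0^1\one_{x_1\in J(p,x_2)}\,dp\,d\mu(x)=\int_Q\omega\le\|\omega\|_{L^2(Q)} .\qedhere
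\]
\end{proof}

\begin{remark}[The second component]\label{rem:second}
Exchanging the two coordinates, in both $x$ and $y$, gives a problem of the same type whose first component is $T_2$. Every result below is stated for $T_1$ and applies to $T_2$ in this way.
\end{remark}

\subsection{Discussion}

Let $F(a,q)=\int_{-\infty}^af(s,q)\,ds$ and $G(p,b)=\int_{-\infty}^bg(p,s)\,ds$. The Euler--Lagrange equation of $E$ is
\begin{equation}\label{eq:EL}
\partial_p\big[F(\psi_p,q)\big]=\partial_q\big[G(p,-\psi_q)\big],
\end{equation}
with the fluxes prescribed on $\partial Q$. Where $\psi$ is smooth, it reads
\[
f(\psi_p,q)\,\psi_{pp}+g(p,-\psi_q)\,\psi_{qq}=0 .
\]
There is no cross derivative, and this is why five points suffice. The ellipticity constants are the values of the densities, whatever the anisotropy of $D^2u$.

The supports enter only through the flat parts of $F$ and $G$. The set of mixed points $(y_1,x_2)$ which carry mass is unknown, but it never has to be located. Indeed the convex extension \eqref{eq:conj} provides a solution of \eqref{eq:EL} on the whole square.

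\section{Finite difference discretization}\label{sec:scheme}

\subsection{Discretization of the measures}

Fix $n\ge2$ and $h=1/n$. For $1\le k\le n$ let $I_k=((k-1)h,kh)$, and let $c_k$ be its midpoint. Define
\[
F_j(s)=\frac1h\,\mu\big((-\infty,s)\times I_j\big),\qquad G_i(s)=\frac1h\,\nu\big(I_i\times(-\infty,s)\big).
\]
These functions are nondecreasing, $\Lambda$-Lipschitz, and constant on each side of $[0,1]$. They describe the measures
\[
\mu_h=h\sum_jF_j'(x_1)\,dx_1\otimes\delta_{c_j},\qquad \nu_h=h\sum_i\delta_{c_i}\otimes G_i'(y_2)\,dy_2 .
\]
Thus the source is collapsed onto $n$ horizontal lines, and the target onto $n$ vertical lines.

\subsection{The scheme and the properties of the discrete system}

The unknown is a matrix $U\in\R^{n\times n}$, where $U_{ij}$ stands for $\psi(c_i,c_j)$. Its \emph{slopes} are
\[
a_{ij}=\frac{U_{i+1,j}-U_{ij}}h\quad(1\le i<n),\qquad b_{ij}=\frac{U_{ij}-U_{i,j+1}}h\quad(1\le j<n).
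\]
The boundary condition is the convention $a_{0j}=b_{i0}=-\infty$ and $a_{nj}=b_{in}=+\infty$. The scheme is
\begin{equation}\label{eq:scheme}
S_{ij}(U):=F_j(a_{ij})-F_j(a_{i-1,j})-G_i(b_{ij})+G_i(b_{i,j-1})=0,\qquad1\le i,j\le n .
\end{equation}
From any $U$ we recover the map
\begin{equation}\label{eq:TU}
T_1^U(x)=\frac h2+h\,\#\{1\le i<n:\ a_{ij}<x_1\}\qquad\text{for }x_2\in I_j .
\end{equation}
Let $A_j$ and $B_i$ be the primitives of $F_j$ and $G_i$ which vanish at $0$. The discrete energy is
\[
E_h(U)=h^2\sum_{i<n,\,j}A_j(a_{ij})+h^2\sum_{i,\,j<n}B_i(b_{ij})-h\sum_jF_j(+\infty)U_{nj}+h\sum_iG_i(+\infty)U_{in}.
\]
It is convex, it is unchanged when a constant is added to $U$, and $\nabla E_h=-hS$. The solutions of \eqref{eq:scheme} are therefore the minimizers of $E_h$.

\begin{proposition}\label{prop:exist}
The system \eqref{eq:scheme} has a solution $U^*$ whose slopes all lie in $[0,1]$. Let $m_{ij}$ be the mass which an optimal plan between $\mu_h$ and $\nu_h$ sends from the line $x_2=c_j$ to the line $y_1=c_i$. Then every solution satisfies
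\begin{equation}\label{eq:flux}
hF_j(a_{ij})=\sum_{k\le i}m_{kj},\qquad hG_i(b_{ij})=\sum_{l\le j}m_{il}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma_h$ be an optimal plan between $\mu_h$ and $\nu_h$, and let $\psi_h$ be its mixed potential from Proposition~\ref{prop:mixed}(i). Set $U^*_{ij}=\psi_h(c_i,c_j)$. The slopes of $U^*$ lie in $[0,1]$.

For $\gamma_h$-almost every $(x,y)$ with $x_2=c_j$ and $y_1=c_k$, the number $x_1$ is a subgradient of $\psi_h(\cdot,c_j)$ at $c_k$. Hence $x_1\le a_{ij}$ if $k\le i$, and $x_1\ge a_{ij}$ if $k>i$. Since $\mu_h$ has no atom, this gives the first identity in \eqref{eq:flux}. The second one follows in the same way from the second inequality in \eqref{eq:mixed}. Both identities also hold for the indices $0$ and $n$. Taking differences gives $hS_{ij}(U^*)=m_{ij}-m_{ij}=0$.

If $U$ is another solution, then $E_h$ is constant on the segment $[U,U^*]$. Each of its convex terms is then affine on that segment. So the values $F_j(a_{ij})$ and $G_i(b_{ij})$ are the same for $U$ and $U^*$.
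\end{proof}

The scheme thus solves a transport problem exactly. In particular the masses $m_{ij}$ that it computes are nonnegative, although no such constraint is imposed.

\paragraph{Degenerate ellipticity.}
The residual $S_{ij}$ is a nondecreasing function of the differences $U_{kl}-U_{ij}$, where $(k,l)$ ranges over the four neighbours of $(i,j)$, and it depends on nothing else. The scheme is therefore monotone in the sense of Oberman \cite{Oberman}, at all nodes and for all densities.

\paragraph{Solvers.}
Let $L$ be the graph Laplacian of the grid, so that
\[
\|U\|_L^2:=\langle LU,U\rangle=h^2\sum a_{ij}^2+h^2\sum b_{ij}^2 .
\]
Here and below, sums of slopes run over the finite ones. We identify matrices which differ by a constant. The entries of $S(U)$ sum to zero, and $L^{-1}S(U)$ is computed by a cosine transform in $O(n^2\log n)$ operations. For densities which are piecewise polynomial on pixels, the evaluation of $S(U)$ takes $O(n^2)$ operations once the cumulative sums are tabulated.

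For general data we use Nesterov's accelerated method. Start from $U^0_{ij}=V^1_{ij}=h(i-j)/2$ and $\theta_1=1$, and set
\begin{equation}\label{eq:fista}
\begin{gathered}
U^t=V^t+\frac h\Lambda L^{-1}S(V^t),\qquad \theta_{t+1}=\frac{1+\sqrt{1+4\theta_t^2}}2,\\
V^{t+1}=U^t+\frac{\theta_t-1}{\theta_{t+1}}\,(U^t-U^{t-1}).
\end{gathered}
\end{equation}
When $f,g\ge\lambda>0$ on $Q$, we use instead
\[
\widetilde E_h(U)=E_h(U)+\frac{\lambda h^2}2\sum\dist(a_{ij},[0,1])^2+\frac{\lambda h^2}2\sum\dist(b_{ij},[0,1])^2 .
\]
It satisfies $\widetilde E_h\ge E_h$, with equality at $U^*$, so the two energies have the same minimum.

\begin{theorem}\label{thm:solver}
\begin{enumerate}[(i)]
\item The iterates \eqref{eq:fista} satisfy $E_h(U^t)-\min E_h\le\Lambda/(t+1)^2$.
\item Assume that $f,g\ge\lambda>0$ on $Q$. Then $U^*$ is the only minimizer of $\widetilde E_h$. Let $H$ be symmetric with $\lambda L\le H\le\Lambda L$. For every $U$, the step
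\[
U\longmapsto U-\frac\lambda\Lambda\,H^{-1}\nabla\widetilde E_h(U)
\]
multiplies $\widetilde E_h-\min E_h$ by at most $1-\lambda^2/\Lambda^2$. For $H=\lambda L$ the factor is at most $1-\lambda/\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $F_j$ and $G_i$ are $\Lambda$-Lipschitz, the gradient of $E_h$ for the scalar product $\langle L\cdot,\cdot\rangle$ is $\Lambda$-Lipschitz. The iteration \eqref{eq:fista} is the accelerated gradient method for this scalar product. Its standard bound \cite[Th.~4.4]{BT} is
\[
E_h(U^t)-\min E_h\le\frac{2\Lambda\,\|U^0-U^*\|_L^2}{(t+1)^2}.
\]
All slopes of $U^0$ equal $\frac12$, so $\|U^0-U^*\|_L^2\le2n^2h^2/4=\frac12$. This proves (i).

In case (ii), each term of $\widetilde E_h$ is $h^2$ times a $C^{1,1}$ function of one slope, with second derivative in $[\lambda,\Lambda]$. So $\widetilde E_h$ is $\lambda$-strongly convex for $\|\cdot\|_L$ and has a $\Lambda$-Lipschitz gradient. Put $\xi=\nabla\widetilde E_h(U)$. Since $\|H^{-1}\xi\|_L^2\le\langle\xi,H^{-1}\xi\rangle/\lambda$, the step lowers the energy by at least $\frac\lambda{2\Lambda}\langle\xi,H^{-1}\xi\rangle$. Strong convexity gives
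\[
\langle\xi,L^{-1}\xi\rangle\ge2\lambda\big(\widetilde E_h(U)-\min E_h\big).
\]
We conclude with $H^{-1}\ge L^{-1}/\Lambda$ in general, and $H^{-1}=L^{-1}/\lambda$ in the special case.
\end{proof}

Wherever the Hessian of $\widetilde E_h$ exists, it is an admissible matrix $H$. So (ii) proves the invertibility of the Jacobian and the global convergence of a damped Newton method.

\section{Convergence}\label{sec:conv}

The argument has three steps.
\begin{enumerate}
\item Up to a constant, $E_h$ is a gap $\Gap_h$ measured with the \emph{exact} plan $\gamma$ (Lemma~\ref{lem:gap}).
\item This gap controls the error on the map (Lemma~\ref{lem:stab}).
\item The gap of the sampled mixed potential is $O(h^2)$, by convexity alone (Lemma~\ref{lem:cons}).
\end{enumerate}

\subsection{The discrete gap}

By analogy with \eqref{eq:gap}, set
\begin{equation}\label{eq:Gh}
\Gap_h(U)=h\sum_{i<n,\,j}\int_{\{x_2\in I_j\}}\rho(a_{ij},x_1,\one_{y_1<ih})\,d\gamma
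+h\sum_{i,\,j<n}\int_{\{y_1\in I_i\}}\rho(b_{ij},y_2,\one_{x_2<jh})\,d\gamma .
\end{equation}

\begin{lemma}\label{lem:gap}
The difference $\Gap_h(U)-E_h(U)$ does not depend on $U$.
\end{lemma}

\begin{proof}
The positive parts in $\rho$ give the terms $h^2A_j(a_{ij})$ and $h^2B_i(b_{ij})$. At a point $(x,y)$ with $y_1\in I_k$ and $x_2\in I_l$, the other terms which depend on $U$ add up to
\[
-h\sum_{k\le i<n}a_{il}-h\sum_{l\le j<n}b_{kj}=(U_{kl}-U_{nl})+(U_{kn}-U_{kl})=U_{kn}-U_{nl}.
\]
Integration with respect to $\gamma$ gives the linear part of $E_h$.
\end{proof}

\begin{lemma}\label{lem:stab}
For every $U$, we have $\|T_1^U-T_1\|_{L^1(\mu)}\le h/2+2\sqrt{\Lambda\,\Gap_h(U)}$.
\end{lemma}

\begin{proof}
For $1\le i<n$, let $M_{ij}$ be the set of $(x,y)$ with $x_2\in I_j$ and $\one_{y_1<ih}\ne\one_{x_1<a_{ij}}$. Put $\omega_{ij}=\gamma(M_{ij})$. The corresponding term of \eqref{eq:Gh} is $h\int_{M_{ij}}|x_1-a_{ij}|\,d\gamma$. The $x_1$-marginal of $\gamma$ restricted to $M_{ij}$ has density at most $\Lambda h$. So \eqref{eq:bathtub} gives
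\[
\sum\omega_{ij}^2\le4\Lambda\,\Gap_h(U).
\]
If $y_1\in I_k$, then $|y_1-c_k|\le h/2$ and $c_k=h/2+h\,\#\{1\le i<n:ih<y_1\}$. Comparing with \eqref{eq:TU}, we get
\[
\|T_1^U-T_1\|_{L^1(\mu)}\le\frac h2+h\sum\omega_{ij}.
\]
The sum has fewer than $h^{-2}$ terms, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:cons}
We have $\min\Gap_h\le\Lambda h^2/8$.
\end{lemma}

\begin{proof}
Let $u,v$ be given by Theorem~\ref{thm:duality} for $\mu,\nu$, and let $\psi$ be as in Proposition~\ref{prop:mixed}(i). We evaluate $\Gap_h$ at $U_{ij}=\psi(c_i,c_j)$.

Fix $(x,y)$ with $y_1\in I_k$ and $x_2\in I_l$. The sequence $z_i=c_ix_1-U_{il}$ is concave, and $z_{i+1}-z_i=h(x_1-a_{il})$. The contribution of $(x,y)$ to the first sum in \eqref{eq:Gh} is therefore
\[
\sum_{i<k}(z_i-z_{i+1})_++\sum_{k\le i<n}(z_{i+1}-z_i)_+=\max_iz_i-z_k\le u(x_1,c_l)-c_kx_1+U_{kl},
\]
where we used \eqref{eq:fenchel}. The same computation with the concave sequence $c_jy_2+U_{kj}$ bounds the contribution to the second sum by $v(c_k,y_2)-c_ly_2-U_{kl}$.

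We add these bounds and subtract $u(x)+v(y)-x\cdot y$, which vanishes $\gamma$-almost everywhere. The total contribution is at most
\begin{equation}\label{eq:brackets}
\big[u(x_1,c_l)-u(x)-y_2(c_l-x_2)\big]+\big[v(c_k,y_2)-v(y)-x_1(c_k-y_1)\big].
\end{equation}
Here $y_2=\partial_2u(x)$ and $x_1=\partial_1v(y)$ almost everywhere. So each bracket is a nonnegative Taylor remainder of a convex function of one variable.

Let $\eta$ be convex on an interval $I$ of length $h$ and midpoint $c$. By Fubini's theorem,
\[
\int_I\big[\eta(c)-\eta(s)-\eta'(s)(c-s)\big]\,ds=\int_I|r-c|\Big(\frac h2-|r-c|\Big)\,d\eta'(r)\le\frac{h^2}{16}\int_Id\eta' .
\]
We apply this to $\eta=u(x_1,\cdot)$ on each $I_l$. Since $\eta'\in[0,1]$, the measure $d\eta'$ has total mass at most $1$. Using $f\le\Lambda$, we find that the first bracket in \eqref{eq:brackets} has integral at most $\Lambda h^2/16$. The second bracket obeys the same bound, because $g\le\Lambda$ and $\partial_1v\in[0,1]$.
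\end{proof}

\subsection{Error estimates}

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be any probability densities on $Q$ bounded by $\Lambda$. For every $U\in\R^{n\times n}$,
\[
\|T_1^U-T_1\|_{L^1(\mu)}\le\frac54\Lambda h+2\sqrt{\Lambda\big(E_h(U)-\min E_h\big)} .
\]
In particular the error is at most $\frac54\Lambda h$ for every solution of \eqref{eq:scheme}. It is at most $\Lambda\big(\frac54h+\frac2{t+1}\big)$ for the iterate $U^t$ of \eqref{eq:fista}.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:gap} and~\ref{lem:cons} give $\Gap_h(U)\le\Lambda h^2/8+E_h(U)-\min E_h$. We insert this in Lemma~\ref{lem:stab} and use $\frac12+\frac\Lambda{\sqrt2}\le\frac54\Lambda$. The last claim follows from Theorem~\ref{thm:solver}(i).
\end{proof}

With Remark~\ref{rem:second}, this proves \eqref{eq:main}.

The piecewise constant map \eqref{eq:TU} cannot be better than first order, but the fluxes and slopes of the scheme can. The exact counterparts of the fluxes are
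\[
\bar F_{ij}=\frac1h\,\gamma\{y_1<ih,\ x_2\in I_j\},\qquad \bar G_{ij}=\frac1h\,\gamma\{y_1\in I_i,\ x_2<jh\}.
\]
We measure the flux error by
\[
e_h(U)^2=h^2\sum_{i<n,\,j}\big|F_j(a_{ij})-\bar F_{ij}\big|^2+h^2\sum_{i,\,j<n}\big|G_i(b_{ij})-\bar G_{ij}\big|^2 .
\]

\begin{theorem}\label{thm:second}
Let $U$ be a solution of \eqref{eq:scheme}. The constants $C$ below depend only on $f$ and $g$.
\begin{enumerate}[(i)]
\item If $f$ and $g$ are Lipschitz and positive on $Q$, then $e_h(U)\le Ch^2$. Moreover, the slopes of $U^*$ satisfy
\begin{equation}\label{eq:second}
\Big(h^2\sum_{i<n,\,j}\big|T_1(a_{ij},c_j)-ih\big|^2\Big)^{1/2}\le Ch^2 .
\end{equation}
\item Let $f$ and $g$ be Lipschitz and bounded below by a positive constant on Lipschitz domains $X$ and $Y$ respectively, and zero elsewhere. Assume that there is a regular potential in $H^3_{\rm loc}$, as in the case of Proposition~\ref{prop:reg}(ii). Then $e_h(U)\le Ch^{3/2}$.
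\end{enumerate}
\end{theorem}

\begin{proof}
In case (i) let $X=Y=(0,1)^2$, and take the potential of Proposition~\ref{prop:reg}(i). In both cases let $\lambda>0$ be a lower bound for the densities on $X$ and $Y$. Let $\psi\in C^2\cap H^3(Q)$ be given by Proposition~\ref{prop:mixed}(ii). We treat the terms involving $F_j$. Those involving $G_i$ are treated in the same way, with $-\psi_q$ in place of $\psi_p$.

\emph{Step 1: comparison.} By \eqref{eq:mixed},
\[
\bar F_{ij}=\frac1h\int_{I_j}F\big(\psi_p(ih,q),q\big)\,dq .
\]
Let $\alpha_{ij}$ denote the horizontal slopes of the matrix $(\psi(c_i,c_j))$. Let $J_{ij}$ be the smallest closed interval containing $\alpha_{ij}$ and the values $\psi_p(ih,q)$ for $q\in I_j$. Its length is $O(h)$. By the intermediate value theorem, $\bar F_{ij}=F_j(s_{ij})$ for some $s_{ij}\in J_{ij}$.

Up to a constant, the $(i,j)$ term in the first sum of \eqref{eq:Gh} is $h^2\beta_{ij}(a_{ij})$, where
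\[
\beta_{ij}(a)=\int_{s_{ij}}^a\big(F_j(s)-\bar F_{ij}\big)\,ds .
\]
Since $F_j$ is nondecreasing and $\Lambda$-Lipschitz,
\[
\frac1{2\Lambda}\big|F_j(a)-\bar F_{ij}\big|^2\le\beta_{ij}(a)\le|a-s_{ij}|\,\big|F_j(a)-\bar F_{ij}\big| .
\]
By Lemma~\ref{lem:gap}, $U$ minimizes $\Gap_h$. Hence $e_h(U)^2/(2\Lambda)$ is at most $h^2\sum\beta_{ij}(\alpha_{ij})$, plus the analogous vertical sum.

\emph{Step 2: local errors.} If $J_{ij}$ is a point, then $\beta_{ij}(\alpha_{ij})=0$. Otherwise let $R_{ij}$ be the interior of $J_{ij}\times I_j$. If $R_{ij}$ is disjoint from $X$, then again $\beta_{ij}(\alpha_{ij})=0$.

Suppose that $R_{ij}\subset X$. The oscillation of $f$ on $R_{ij}$ is $O(h)$, so
\[
\big|\bar F_{ij}-F_j(\alpha_{ij})\big|=\Big|\frac1h\int_{I_j}\int_{\alpha_{ij}}^{\psi_p(ih,q)}f(s,q)\,ds\,dq\Big|\le\Lambda|r_{ij}|+Ch^2,
\]
where
\[
r_{ij}=\frac1h\int_{I_j}\psi_p(ih,q)\,dq-\frac1h\int_{c_i}^{c_{i+1}}\psi_p(p,c_j)\,dp .
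\]
This is the difference between the means of $\psi_p$ on the two medians of the square $K_{ij}=(c_i,c_{i+1})\times I_j$. It vanishes if $\psi_p$ is affine, and so does $\alpha_{ij}-\psi_p(ih,c_j)$. The Bramble--Hilbert lemma \cite{Ciarlet} and scaling give
\begin{equation}\label{eq:BH}
|r_{ij}|+|\alpha_{ij}-\psi_p(ih,c_j)|\le Ch\,\|D^3\psi\|_{L^2(K_{ij})} .
\end{equation}
As $F_j'\ge\lambda$ on $J_{ij}$, we have $\beta_{ij}(\alpha_{ij})\le|\bar F_{ij}-F_j(\alpha_{ij})|^2/\lambda$. The squares $K_{ij}$ are disjoint, so these indices contribute at most $Ch^4$ to $h^2\sum\beta_{ij}(\alpha_{ij})$.

In the remaining case $R_{ij}$ meets $\partial X$, and we only use $\beta_{ij}(\alpha_{ij})\le Ch^2$. The corresponding points $(\alpha_{ij},c_j)$ lie within distance $Ch$ of $\partial X$. They are $ch$-separated, because $\psi_{pp}\ge c>0$. There are thus $O(1/h)$ of them, and they contribute at most $Ch^3$. This proves (ii).

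\emph{Step 3: the square.} In case (i), the boundary values of $\nabla w$ imply $\psi_p,-\psi_q\in[0,1]$ on $Q$. So every $R_{ij}$ lies in $X$, and $e_h(U)\le Ch^2$.

For $U^*$, both $a_{ij}$ and $\alpha_{ij}$ lie in $[0,1]$, where $F_j'\ge\lambda$. Hence
\[
\lambda|a_{ij}-\alpha_{ij}|\le|F_j(a_{ij})-\bar F_{ij}|+|\bar F_{ij}-F_j(\alpha_{ij})| .
\]
With \eqref{eq:BH}, this gives $h^2\sum|a_{ij}-\psi_p(ih,c_j)|^2\le Ch^4$. Finally $T$ is Lipschitz on $Q$ and $T_1(\psi_p(ih,c_j),c_j)=ih$, which proves \eqref{eq:second}.
\end{proof}

\section{Finite elements of arbitrary order}\label{sec:fem}

Since $E$ is minimized without constraint, any space of Lipschitz functions gives a conforming method. Let $V_h^d$ be the space of continuous functions on $Q$ which have degree at most $d\ge1$ in each variable on every cell $I_i\times I_j$. The mesh is not fitted to the supports. We assume that the integrals in \eqref{eq:E} are evaluated exactly.

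\begin{lemma}\label{lem:interp}
We have $\inf_{V_h^1}E\le\min E+\Lambda h^2/4$.
\end{lemma}

\begin{proof}
Take $u,v,\psi$ as in Lemma~\ref{lem:cons}. Let $\Pi_1$ and $\Pi_2$ denote piecewise linear interpolation at the nodes $kh$, in the first and in the second variable. These operators commute and preserve inequalities. The function $\phi=\Pi_1\Pi_2\psi\in V_h^1$ is convex in $p$ and concave in $q$. For such a function, as in the proof of Lemma~\ref{lem:cons}, the two inner integrals in \eqref{eq:gap} equal
\[
\max_p\big[(p-y_1)x_1-\phi(p,x_2)\big]+\phi(y_1,x_2)\quad\text{and}\quad\max_q\big[(q-x_2)y_2+\phi(y_1,q)\big]-\phi(y_1,x_2).
\]
From $\Pi_2\psi\le\psi\le\Pi_1\psi$ we get $\Pi_2\psi\le\phi\le\Pi_1\psi$. Interpolating the inequalities \eqref{eq:fenchel} then gives
\[
px_1-\phi(p,x_2)\le\Pi_2u(x),\qquad qy_2+\phi(y_1,q)\le\Pi_1v(y).
\]
Since $u(x)+v(y)=x\cdot y$ holds $\gamma$-almost everywhere,
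\[
E(\phi)-\min E=\Gap(\phi)\le\int(\Pi_2u-u)\,d\mu+\int(\Pi_1v-v)\,d\nu .
\]
On an interval $I$ of length $h$, the area between a convex function $\eta$ and its chord is at most $\frac{h^2}8\int_Id\eta'$. So each of the last two integrals is at most $\Lambda h^2/8$.
\end{proof}

\begin{theorem}\label{thm:fem}
Let $V$ be a space of Lipschitz functions on $Q$, and let $\phi\in V$ satisfy $E(\phi)\le\inf_VE+\delta$. For every mixed potential $\psi$ of $\gamma$,
\begin{equation}\label{eq:cea}
\|T_1^\phi-T_1\|_{L^1(\mu)}\le\Lambda\inf_{\chi\in V}\|\nabla(\chi-\psi)\|_{L^2(Q)}+\sqrt{2\Lambda\delta}.
\end{equation}
If $V=V_h^d$ and $\delta=\Lambda h^{2d}/4$, then:
\begin{enumerate}[(i)]
\item for all densities bounded by $\Lambda$, we have $\|T_1^\phi-T_1\|_{L^1(\mu)}\le\Lambda h$ and $E(\phi)-\min E\le\Lambda h^2/2$;
\item if there is a regular potential of class $C^{d+1}$, then $\|T_1^\phi-T_1\|_{L^1(\mu)}\le Ch^d$ and $E(\phi)-\min E\le Ch^{2d}$, with $C$ independent of $h$.
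\end{enumerate}
\end{theorem}

\begin{proof}
For $\chi\in V$, the upper bound in \eqref{eq:twosided} gives
\[
E(\phi)-\min E\le\delta+\frac\Lambda2\|\nabla(\chi-\psi)\|_{L^2}^2 .
\]
The lower bound in \eqref{eq:twosided} then yields \eqref{eq:cea}. For (i), we use $V_h^1\subset V_h^d$, Lemma~\ref{lem:interp} and the same lower bound. For (ii), Proposition~\ref{prop:mixed}(ii) provides $\psi\in C^{d+1}(Q)$. Its Lagrange interpolant $\chi\in V_h^d$ satisfies $\|\nabla(\chi-\psi)\|_{L^2}\le Ch^d$ \cite{Ciarlet}.
\end{proof}

By \eqref{eq:value}, replacing $\min E$ with $E(\phi)$ gives a lower bound for $W_2^2(\mu,\nu)$. Its error is at most $\Lambda h^2$ for all data, and it is $O(h^{2d})$ in case (ii).

\section{Examples}

\subsection{Optimality of the first order}

Let $f=1$ on $Q$, and consider the two targets $g=1$ and $g=1+\frac12\cos(2\pi y_1/h)$. They have the same mass in every cell and the same functions $G_i$. The first optimal map is the identity. The second is $(\tau(x_1),x_2)$, where $\tau^{-1}(s)=s+\frac h{4\pi}\sin(2\pi s/h)$. The $L^1$ distance between the two maps is $h/(2\pi^2)$. So any method which reads only the cell masses, or only the functions $F_j$ and $G_i$, has an error at least $h/(4\pi^2)$ on one of these problems.

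\subsection{A discontinuous map}

Let $f=2$ on $(\frac14,\frac34)\times(0,1)$, and let $g=2$ on the rest of $Q$. Then $T_2=x_2$ and $T_1=x_1+\frac14\operatorname{sign}(x_1-\frac12)$. A mixed potential is given by $\psi_q=-q$ and
\[
\psi_p=\begin{cases}p+\frac14&\text{if }p\le\frac14,\\ \frac12&\text{if }\frac14\le p\le\frac34,\\ p-\frac14&\text{if }p\ge\frac34.\end{cases}
\]
The jump of $T$ is unfolded into a strip on which $\psi$ is affine in $p$. Thus $\psi$ is of class $C^{1,1}$, although the Brenier potential is not differentiable.

\section{Conclusion}

In the plane, the quadratic transport problem can be solved without a convexity constraint, without a gradient constraint and without wide stencils. The five-point scheme \eqref{eq:scheme} is solvable and has the optimal rate for all bounded densities, whatever their supports. It admits solvers with mesh-independent convergence, and the same energy gives methods of any order.

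The method is specific to two variables, since in higher dimension a partial Legendre transform leaves a determinant in the equation. Geometric convergence of the solvers is proved only for densities bounded below on the square. We have not analysed the effect of quadrature on the finite element method, and we report no numerical experiments. The solvability of the original system of \cite{BD} is not decided here, as we replace that system by another one.

\appendix
\section{Existence of regular potentials}\label{app:reg}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
(i) Extend $f$ and $g$, by even reflections across the sides of $Q$, to positive Lipschitz functions of period $2$ in each variable. We use the theorem of Cordero-Erausquin \cite{CE}. For positive H\"older periodic densities with the same mean, it gives a convex function $w$, unique up to a constant, such that $w-|x|^2/2$ is periodic and $\nabla w$ sends $f$ to $g$. This function is of class $C^{2,\alpha}$ for some $\alpha>0$.

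The equation $\det D^2w=f/g(\nabla w)$ and periodicity imply $D^2w\ge\kappa\,\mathrm{Id}$. The right-hand side is Lipschitz. So the difference quotients of $w$ solve linear, uniformly elliptic equations with uniformly H\"older coefficients and uniformly bounded right-hand sides. The interior $W^{2,2}$ estimate gives $w\in H^3_{\rm loc}$.

By uniqueness, $w-|x|^2/2$ is even with respect to the lines $x_i=0$, and by periodicity also with respect to the lines $x_i=1$. Hence $\partial_iw=x_i$ on these lines. Since $\partial_iw$ is strictly increasing in $x_i$, we have $\nabla w(x)\in Q$ if and only if $x\in Q$. So $\nabla w$ sends $\mu$ to $\nu$, and it equals $T$ by Theorem~\ref{thm:duality}.

(ii) Let $X$ be the source domain. By the theorems of Caffarelli \cite{Caffarelli} and Urbas \cite{Urbas}, $T=\nabla w_0$, where $w_0\in C^\infty(\overline X)$ has a positive definite Hessian on $\overline X$. Extend $w_0$ to a smooth function with compact support. Its Hessian is bounded below by a positive constant on some neighbourhood $N$ of $\overline X$.

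The function $\eta=\dist(\cdot,X)^{d+2}$ is convex, of class $C^{d+1}$, and zero on $X$. At distance $r>0$ from $X$, the eigenvalues of its Hessian are
\[
(d+2)(d+1)r^d\qquad\text{and}\qquad\frac{(d+2)\,r^{d+1}}{r+R},
\]
where $R$ is the radius of curvature of $\partial X$ at the nearest point. Since $R$ is bounded, they are bounded below by a positive constant outside $N$. So $w=w_0+K\eta$ is a regular potential for $K$ large.
\end{proof}

\end{document}
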